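\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\db}{\overline{\partial}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\fd}{\mathfrak d}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\FS}{\mathrm{FS}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Universality of Weil-Petersson and direct image metrics]{Universality of Weil-Petersson metrics\\ and of higher direct image sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Hodge metric on a projective manifold $Y$ is a $C^\infty$ limit of Weil-Petersson metrics, for realizations of $Y$ as a component of a moduli space of stable bundles of rank three. The underlying manifold can have any dimension $n\geq 2$, and its K\"ahler metric has constant scalar curvature. At the same time, any given hermitian vector bundle on $Y$ is approximated by the $q$-th direct image of a universal bundle with its $L_2$ metric. Finite jets of both metrics at a point can be prescribed exactly. Hence every tensor with the symmetries of a curvature tensor occurs, and the known curvature formulas imply no general inequality in dimension greater than one.
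\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $Y$ be a complex manifold, and let $(F,h)$ be a holomorphic hermitian bundle on $X\times Y$ whose restrictions $F_y=F|X\times\{y\}$ are simple and Hermite-Einstein. Integration over $X$ produces two metrics on the parameter space. The first is the Weil-Petersson metric
\[
 \|v\|^2_{\WP}=\int_X|\rho(v)|^2\,\frac{\omega^n}{n!},\qquad v\in T_yY,
\]
where $\rho(v)$ is the harmonic Kodaira-Spencer form. We write $\omega_{\WP}$ for its K\"ahler form. The second is the $L_2$ metric on $R^qp_*F$, defined by harmonic representatives, where $p:X\times Y\to Y$ is the projection.

The curvature of the first metric was computed by Itoh \cite{It88}, Zograf-Takhtajan \cite{ZT90} and Schumacher-Toma \cite{ST92}. For the second this was done by To-Weng \cite{TW98} when $q=0$, and by Geiger-Schumacher \cite{GS17} in general. If $X$ is a curve, the formulas show that $\omega_{\WP}$ has non-negative holomorphic sectional curvature. For $n\geq2$ they contain terms of opposite signs, and one would like to know which restrictions on the curvature remain. We prove that none do. This holds even if one admits only canonical metrics on $X$, and only parameter spaces that are entire compact components of the moduli space.

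\begin{definition}
Let $Y$ be a connected projective manifold. We call $(X,\omega,F,h)$ a \emph{moduli family over $Y$} if
\begin{itemize}
\item[(i)] $X$ is a connected projective manifold with ample canonical bundle, and $\omega$ has constant scalar curvature and negative Ricci curvature;
\item[(ii)] $F\to X\times Y$ has rank three, all $F_y$ are stable, and $h$ restricts to Hermite-Einstein metrics on them;
\item[(iii)] the map $y\mapsto[F_y]$ is an isomorphism of complex spaces from $Y$ onto a connected component of the moduli space of stable bundles on $(X,\omega)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $0\leq q\leq n$. Let $Y$ be a connected projective manifold, $\eta$ a K\"ahler form on $Y$ whose class lies in $\mathrm{NS}(Y)\otimes\R$, and $(E,h_E)$ a holomorphic hermitian vector bundle on $Y$. Then there are moduli families $(X_j,\omega_j,F_j,h_j)$ over $Y$ with $\dim X_j=n$, and isomorphisms $R^qp_*F_j\simeq E$, such that in the $C^\infty$ topology
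\[
 \omega_{\WP,j}\longrightarrow\eta
 \qquad\text{and}\qquad
 h_{L_2,j}\longrightarrow h_E .
\]
\end{theorem}

In all our families $h^q(X,F_y)$ is constant, so the $L_2$ metric is defined on the whole of $Y$. The condition on the class holds for every Hodge metric, and for every K\"ahler metric if $h^{2,0}(Y)=0$. At a single point the approximation can be replaced by equality.

\begin{theorem}\label{thm:jets}
Let $n\geq 2$, $0\leq q\leq n$ and $\ell\geq0$. Let $\eta$ be a K\"ahler form and $h_E$ a hermitian metric on the trivial bundle of rank $r$, both defined near $0\in\C^m\subset\PP^m$. Then there is a moduli family over $\PP^m$ with $\dim X=n$, and a trivialization $R^qp_*F\simeq\cO^r$, such that $\omega_{\WP}$ and $h_{L_2}$ have the same $\ell$-jets at $0$ as $\eta$ and $h_E$.
\end{theorem}

The case $\ell=2$ determines the range of the curvature formulas.

\begin{corollary}
For all $n\geq2$ and $0\leq q\leq n$, every K\"ahler curvature tensor $R_{i\overline jk\overline l}$ and every hermitian curvature tensor $R_{\rho\overline\sigma k\overline l}$ on $\C^m$ occur simultaneously at a point of a moduli family, as the curvature of $\omega_{\WP}$ and of $R^qp_*F$.
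\end{corollary}

By Theorem~\ref{thm:main}, strict curvature inequalities can also be realized globally. Taking for $Y$ a compact ball quotient, we find compact components of moduli spaces of stable bundles on surfaces, of any dimension, whose Weil-Petersson metric has negative sectional curvature everywhere. On the same component $R^qp_*F$ can be made Nakano positive or Nakano negative. This is in contrast with Berndtsson's positivity theorem \cite{Be09} for adjoint direct images. Note that $h$ may be multiplied by a positive function on $Y$, which changes only the scalar part of the curvature of $R^qp_*F$ (cf.\ \cite{GS17}). The trace-free part is intrinsic, and it is arbitrary as well.

The theorems are metric counterparts of Vakil's Murphy's law \cite{Va06}, which concerns the singularities of moduli spaces. Components with a prescribed complex structure were constructed by Reede-Zhang \cite{RZ19}, and disconnected moduli spaces on surfaces by Coskun-Huizenga-Kopper \cite{CHK21}. We borrow several ideas. The description of a projective variety by bilinear equations is familiar from quiver representations (cf.\ \cite{Re13}). The passage to a free action on a complete intersection is due to Godeaux and Serre \cite{Se58}. The reduction of the Hermite-Einstein equation near a polystable bundle to a finite dimensional moment map was developed by Buchdahl-Schumacher \cite{BS22}, Clarke-Tipler \cite{CT23} and Delloque \cite{De24}. We prove directly the case of it that we need.

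The main difficulty is to control $L_2$ inner products for metrics that are not known explicitly. Our bundles are iterated extensions of three line bundles. We construct $X$ so that these have equal degree with respect to $K_X$ and prescribed cup products. When $\omega$ tends to the K\"ahler-Einstein metric, both metrics on $Y$ are governed by the $L_2$ inner products on certain cohomology groups of line bundles. We replace $Y$ by a disjoint union of copies, which are permuted by a finite Heisenberg group. This group then acts on $X$, and irreducibly on the relevant cohomology groups, so that Schur's lemma determines the inner products.

The manifold $X$ depends on the data and on the accuracy. We do not decide whether rank two suffices, whether $\omega$ can be taken exactly K\"ahler-Einstein, or which classes outside $\mathrm{NS}(Y)\otimes\R$ occur.

\section{Projective models}\label{sec:models}

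We write $\PP(V)$ for the space of lines in $V$, and $\PP^\vee(\cU)$ for the bundle of rank one quotients of $\cU$. A hermitian product on $V$ defines $\omega_{\FS}=\sqrt{-1}\partial\db\log\|v\|^2$ on $\PP(V)$ and a metric on $\cO(1)$. The K\"ahler form of a metric $g_{k\overline l}$ on $Y$ is $\sqrt{-1}g_{k\overline l}\,dy^k\wedge d\overline y^l$.

A \emph{projective model} consists of hermitian vector spaces $V_0$ and $W_0$, an embedding $Y\subset\PP(V_0)$, a holomorphic subbundle $E_0\subset W_0\otimes\cO_Y$, and a number $\kappa_1>0$. It determines the K\"ahler form $\kappa_1\omega_{\FS}|_Y$ and the hermitian bundle $E_0(1)$.

\begin{lemma}\label{le:bergman}
The data $\eta$ and $(E,h_E)$ of Theorem~\ref{thm:main} are $C^\infty$ limits of those determined by projective models with $E_0(1)\simeq E$.
\end{lemma}

\begin{proof}
After adding an arbitrarily small closed form, we may assume that $\eta=c\sqrt{-1}\Theta(L,h_L)$ for a positive line bundle $L$ and some $c>0$. For large $k$ put
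\[
 V_0=H^0(Y,L^k)^*,\qquad W_0=H^0(Y,E^*\otimes L^k)^*,
\]
with the duals of the $L_2$ products. The duals of the evaluation maps embed $L^{-k}$ into $V_0\otimes\cO_Y$ and $E_0=E\otimes L^{-k}$ into $W_0\otimes\cO_Y$. The induced metrics differ from the given ones by the Bergman kernels on the diagonal. Up to a common constant factor, these are $\mathrm{id}+O(1/k)$ in every $C^\ell$ norm, by the theorem of Tian, Catlin and Zelditch in its version for vector bundles \cite[Theorem 4.1.1]{MM07}. Take $\kappa_1=c/k$.
\end{proof}

From now on we fix a projective model, $n\geq2$, and $0\leq q\leq n-1$. The case $q=n$ will follow by duality.

Choose a prime $N>\max(2\dim V_0,\dim W_0,n+1)$ and let $V=\C^N$ with the standard product. Let $\Gamma\subset U(N)$ be the Heisenberg group, generated by the cyclic shift and by $\mathrm{diag}(e^{2\pi\sqrt{-1}j/N})_j$. It is finite and acts irreducibly, and its center consists of scalars. Every non-central element has the $N$-th roots of unity as simple eigenvalues, so it is conjugate in $GL(V)$ to the shift. Let $W$ be a second copy of this representation.

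For a non-central $\gamma$, the subspaces $V_0'\subset V$ of dimension $\dim V_0$ with $V_0'\cap\gamma V_0'=0$ form a Zariski open set. It is non-empty, since for the shift one can take the span of $e_0,e_2,e_4,\ldots$. We choose $V_0'$ in all these sets and identify $V_0$ isometrically with it. We also embed $W_0$ isometrically into $W$. Then
\[
 Z=\bigcup_{\gamma\in\Gamma}\gamma Y\subset\PP(V)
\]
is a disjoint union of $N^2$ copies of $Y$. The formula $\cE_{\gamma y}=\gamma E_{0,y}$ defines a $\Gamma$-invariant subbundle $\cE\subset W\otimes\cO_Z$.

\begin{lemma}\label{le:bilinear}
There are a representation $U$ of $\Gamma$, an embedding $\nu:Z\to\PP(U)$, and invariant subspaces $K\subset V\otimes U$ and $K'\subset U\otimes W$ with the following properties.
\begin{itemize}
\item[(a)] The subscheme of $\PP(V)\times\PP(U)$ defined by $\alpha\otimes\beta\in K$ is the graph of $\nu$.
\item[(b)] If $z\in Z$ and $[\beta]=\nu(z)$, then $\beta\otimes w\in K'$ if and only if $w\in\cE_z$.
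\end{itemize}
\end{lemma}

\begin{proof}
Let $\cE^\perp\subset W^*\otimes\cO_Z$ be the annihilator of $\cE$. Take $d\geq1$ so large that $\cE^\perp(d)$ is globally generated and $\cO_Z(d)$ is $0$-regular on $\PP(V)$. Put $U=H^0(Z,\cO(d))^*$ and let $\nu$ be the corresponding embedding. The kernel $\cK$ of the evaluation map $U^*\otimes\cO_{\PP(V)}\to\cO_Z(d)$ is $1$-regular. With $R=H^0(\cK(1))\subset V^*\otimes U^*$ we therefore have an exact sequence
\[
 R\otimes\cO(-1)\to U^*\otimes\cO\to\cO_Z(d)\to0 .
\]
So the bilinear forms in $R$ define the scheme of rank one quotients of $\cO_Z(d)$, which is the graph of $\nu$. Let $K$ be the annihilator of $R$. For (b), let $K'$ be the annihilator of $H^0(\cE^\perp(d))\subset U^*\otimes W^*$.
\end{proof}

\section{Construction of the manifold}\label{sec:manifold}

We write tensor products of line bundles multiplicatively and omit pull-backs from the notation. A bundle is called acyclic if all its cohomology groups vanish.

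\begin{proposition}\label{pr:X}
There is a connected projective manifold $X$ of dimension $n$ with ample canonical bundle, an action of $\Gamma$ on $X$, and $\Gamma$-linearized line bundles $A,B,C$ with the following properties. All isomorphisms are equivariant.
\begin{itemize}
\item[(a)] $H^1(\cO_X)=0$. The groups $H^0$ and $H^1$ vanish for $AB$, $A^{-1}$, $B^{-1}$ and $(AB)^{-1}$.
\item[(b)] $H^0(A)=H^0(B)=0$, $H^1(A)\simeq V$ and $H^1(B)\simeq U$. The kernel of the cup product $V\otimes U\to H^2(AB)$ is $K$.
\item[(c)] $H^i(C)=0$ for $i<q$, and $H^q(C)\simeq W$. For $i\leq q$ we have $H^i(BC)=H^i(CA^{-1})=0$. The kernel of the cup product $U\otimes W\to H^{q+1}(BC)$ is $K'$.
\item[(d)] The classes $c_1(A),c_1(B)\in H^2(X,\R)$ are linearly independent, and $A\cdot K_X^{n-1}=B\cdot K_X^{n-1}=0$.
\end{itemize}
\end{proposition}

The cup products are prescribed by means of the following construction.

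\begin{lemma}\label{le:tower}
Let $M$ be a connected projective manifold with $H^i(\cO_M)=0$ for $i>0$. Let $A$ be a line bundle whose only cohomology is $H^1(A)=V$, and assume that $A^{-1}$ is acyclic. Let $\dim U\geq2$, $K\subset V\otimes U$ and $j\geq0$. Consider the extension
\begin{equation}\label{eq:ext}
 0\to U\otimes\cO_M\to\cU\to K\otimes A^{-1}\to0
\end{equation}
whose class in $\Hom(K,V\otimes U)$ is the inclusion, and put
\[
 M'=\PP^\vee(\cU)\times(\PP^1)^j,\qquad B=\cO_{\cU}(1)\boxtimes\cO(-2,\ldots,-2).
\]
Then $B^{-1}$ is acyclic. The only cohomology groups of $B$ and $AB$ are
\[
 H^j(B)=U,\qquad H^{j+1}(AB)=(V\otimes U)/K,
\]
and the cup product is the quotient map, up to sign. Bundles pulled back from $M$ keep their cohomology.
\end{lemma}

\begin{proof}
By the K\"unneth formula we may assume $j=0$. The bundle $B^{-1}$ is acyclic on the fibers of $M'\to M$. The direct images of $B$ and $AB$ are $\cU$ and $A\otimes\cU$, and the higher ones vanish. Now \eqref{eq:ext} gives the cohomology of $\cU$. In the cohomology sequence of \eqref{eq:ext} tensored with $A$, the connecting map $K\to V\otimes U$ is the inclusion. This gives the remaining claims.
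\end{proof}

Suppose that $\Gamma$ acts on $M$, $A$ and $U$ and preserves $K$. The class of \eqref{eq:ext} is then invariant. Since $\Hom(K\otimes A^{-1},U\otimes\cO)=0$, the action lifts uniquely to $\cU$. If the center acts trivially on $M$ and by scalars on $U$, it acts on both ends of \eqref{eq:ext} by the same scalars. Hence it acts trivially on $M'$.

\begin{proof}[Proof of Proposition~\ref{pr:X}]
We start with
\[
 M_1=\PP^1\times\PP^\vee(V),\qquad A=\cO(-2)\boxtimes\cO(1).
\]
Lemma~\ref{le:tower} with $(A,U,K)$ and $j=1$ yields $M_2$ and $B$. A second application, with $(B,W,K')$ and $j=q$, yields $M_3$ and a line bundle $C$. The group acts trivially on all factors $\PP^1$.

Next we adjust the degrees. For an ample $\mathbb Q$-class $H$ on a manifold of dimension $m$ put
\[
 \mu_H(L)=m\,(L\cdot H^{m-1})/H^m .
\]
This number is additive for exterior products and homogeneous of degree $-1$ in $H$. On a projective bundle with relative hyperplane class $\xi$, the class $H+\varepsilon\xi$ is ample for small $\varepsilon>0$. For $L$ pulled back from the base, $\mu_{H+\varepsilon\xi}(L)\to\mu_H(L)$ as $\varepsilon\to0$. A factor $\cO(-2)$ on a line $\PP^1$ of degree $\lambda$ contributes $-2/\lambda$. Choosing these parameters small, one after the other, we obtain an ample $\mathbb Q$-class on $M_3$ with $\mu(A)<0$ and $\mu(B)<0$.

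Let $\Sigma$ be the blow-up of $\PP^2$ at a point, with exceptional curve $e$ and trivial action of $\Gamma$. The bundle $\cO(e)$ has the same cohomology as $\cO$, and $\cO(-e)$ is acyclic. On
\[
 M=M_3\times\Sigma\times\Sigma
\]
we replace $A$ by $A(e_1)$ and $B$ by $B(e_2)$, where $e_i$ comes from the $i$-th factor $\Sigma$. By the K\"unneth formula, (a), (b) and (c) hold on $M$, and $c_1(A)$, $c_1(B)$ are independent. By scaling a polarization of $\Sigma$ we can give $\mu(\cO(e))$ any positive rational value. So there is a $\Gamma$-linearized ample line bundle $H$ on $M$ with
\begin{equation}\label{eq:degzero}
 \mu_H(A)=\mu_H(B)=0 .
\end{equation}

Let $\mathcal L$ be the finite set of line bundles that appear in (a)--(c). After replacing $H$ by a power, it descends to a very ample bundle $\overline H$ on $M/\Gamma$. By Serre's vanishing theorem and duality we may also assume
\[
 H^i(M,LH^{-j})=0\qquad(L\in\mathcal L,\ j\geq1,\ i<\dim M).
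\]
A non-central element of $\Gamma$ has finitely many fixed points on $\PP^\vee(V)$. Its fixed locus in $M$ thus has codimension at least $N-1>n$. A general $n$-dimensional complete intersection $\overline S\subset M/\Gamma$ of members of $|\overline H|$ misses the images of these loci and is smooth. Its preimage $S\subset M$ is a smooth invariant complete intersection, \'etale over $\overline S$. The Koszul resolution shows that for $L\in\mathcal L$ the map $H^i(M,L)\to H^i(S,L)$ is bijective if $i<n$ and injective if $i=n$.

Finally we correct the canonical class. For large $k$, the bundle $J=\overline H^kK_{\overline S}^{-1}$ is very ample on $\overline S$, and $H^i(S,LJ^{-1})=0$ for $L\in\mathcal L$ and $i<n$. Take the double cover of $\overline S$ branched along a smooth member of $|J^2|$, and let $\pi:X\to S$ be its pull-back. Then $\Gamma$ acts on $X$, and
\[
 \pi_*\cO_X=\cO_S\oplus J^{-1},\qquad K_X=\pi^*H^k .
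\]
So $H^i(M,L)\to H^i(X,L)$ is again bijective for $i<n$ and injective for $i=n$. Since $2\leq n$ and $q+1\leq n$, the manifold $X$ is connected and inherits (a)--(c). The map $H^2(M,\R)\to H^2(X,\R)$ is injective by the Lefschetz theorem. Together with \eqref{eq:degzero} this gives (d).
\end{proof}

By the theorem of Aubin and Yau, $X$ has a unique K\"ahler form $\omega_0$ with $\mathrm{Ric}(\omega_0)=-\omega_0$. We put
\[
 L_1=BC,\qquad L_2=C,\qquad L_3=CA^{-1},\qquad F_0=L_1\oplus L_2\oplus L_3 .
\]
Let $h_0$ be a direct sum of Hermite-Einstein metrics on the $L_i$ with respect to $\omega_0$. By (d) the three degrees agree, so $h_0$ is Hermite-Einstein. We identify $V$, $U$ and $W$ with the spaces of harmonic forms with values in
\[
 A=\Hom(L_3,L_2),\qquad B=\Hom(L_2,L_1),\qquad C=L_2 .
\]

\begin{lemma}\label{le:schur}
The $L_2$ inner products on $V$ and $W$ are constant multiples of the standard ones.
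\end{lemma}

\begin{proof}
By uniqueness $\omega_0$ is $\Gamma$-invariant. The Hermite-Einstein metrics on $A$ and $C$ are unique up to positive constants, and $\Gamma$ is finite, so they are invariant too. Hence the $L_2$ products are invariant, and Schur's lemma applies.
\end{proof}

\section{The family of Hermite-Einstein bundles}\label{sec:family}

Let $G$ denote the Green operator for $\omega_0$ and $h_0$. For $b=(\alpha,\beta)\in V\oplus U$ we define an operator on the smooth bundle $F_0$ by
\[
 D_b=\db+\begin{pmatrix}0&\beta&-\db^*G(\beta\wedge\alpha)\\0&0&\alpha\\0&0&0\end{pmatrix}.
\]
Its square is the harmonic part of $\beta\wedge\alpha$. So $D_b$ defines a holomorphic bundle $F_b$ precisely when $\alpha\otimes\beta\in K$. This holds on
\[
 \widehat Y=\{(\alpha,\beta):\ \alpha\neq0,\ \beta\neq0,\ [\alpha]\in Y,\ [\beta]=\nu([\alpha])\},
\]
which is a principal bundle over $Y$ for the torus $T=(\C^*)^2$. As $D_b$ is holomorphic in $b$, we get a holomorphic bundle on $X\times\widehat Y$. Conjugation by $\mathrm{diag}(t,1,s^{-1})$ carries $D_{(\alpha,\beta)}$ to $D_{(s\alpha,t\beta)}$. Hence this bundle descends to a bundle $F'$ on $X\times Y$.

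\begin{lemma}\label{le:ks}
The bundles $F'_y$ are simple and pairwise non-isomorphic. The Kodaira-Spencer map $T_yY\to H^1(X,\End F'_y)$ is bijective for all $y$.
\end{lemma}

\begin{proof}
The bundle $F_b$ is filtered with quotients $L_1,L_2,L_3$, and there are no non-zero homomorphisms $L_i\to L_j$ for $i\neq j$. An isomorphism between two of our bundles therefore preserves the filtrations and acts by scalars on the quotients. So it preserves the point $[\alpha]$.

Let $\mathfrak n\subset\mathfrak b\subset\End F_b$ be the subbundles of strictly upper triangular and of upper triangular endomorphisms. The quotient $\End F_b/\mathfrak b$ is filtered by $A^{-1}$, $B^{-1}$ and $(AB)^{-1}$. By Proposition~\ref{pr:X}(a) we have $H^i(\End F_b)=H^i(\mathfrak b)$ for $i=0,1$. From $0\to AB\to\mathfrak n\to A\oplus B\to0$ we obtain $H^0(\mathfrak n)=0$ and
\[
 H^1(\mathfrak n)=\{(\dot\alpha,\dot\beta)\in V\oplus U:\ \dot\alpha\otimes\beta+\alpha\otimes\dot\beta\in K\}.
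\]
By Lemma~\ref{le:bilinear}(a) this is $T_b\widehat Y$, and the class that corresponds to $(\dot\alpha,\dot\beta)$ is represented by the derivative of $D_b$ in this direction. Since $\mathfrak b/\mathfrak n=\cO^3$ and $H^1(\cO)=0$, the sequence
\[
 0\to H^0(\mathfrak b)\to\C^3\to T_b\widehat Y\to H^1(\mathfrak b)\to0
\]
is exact. Up to sign, the middle map is the infinitesimal action of the diagonal matrices. Its kernel consists of the scalars, and its image is the tangent space of the $T$-orbit.
\end{proof}

With respect to $\omega_0$ the bundles $F'_y$ are not stable, so we move the K\"ahler class. Since $K_X$ is ample, $X$ has no non-zero holomorphic vector fields, and the linearization of the scalar curvature at $\omega_0$ is invertible modulo constants. The implicit function theorem (cf.\ \cite{FS90,LS94}) gives a smooth family of metrics of constant scalar curvature
\[
 \omega_\tau\in[\omega_0]+\tau_1c_1(A)+\tau_2c_1(B)
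\]
for small $\tau\in\R^2$. They have negative Ricci curvature.

Let $\fd$ be the space of constant real diagonal endomorphisms of $F_0$, and $\fd_0$ its trace-free part. Since $H^0(\End F_0)=\fd\otimes\C$, the space $\fd$ consists of all parallel hermitian endomorphisms. Let $\fd^\perp$ be its $L_2$ orthogonal complement among the hermitian endomorphisms. For $u\in\fd^\perp$ let $\nabla(b,u)$ be the $h_0$-unitary connection whose $(0,1)$-part is $e^uD_be^{-u}$. Put
\[
 \Phi(b,\tau,u)=\frac{n\sqrt{-1}\,\Theta(\nabla(b,u))\wedge\omega_\tau^{n-1}-\lambda(\tau)\,\omega_\tau^n\cdot\mathrm{id}}{\omega_0^n},
\]
where the topological constant $\lambda(\tau)$ is chosen so that $\int_X\mathrm{tr}\,\Phi\;\omega_0^n=0$. If $D_b$ is integrable, the equation $\Phi=0$ says that $h_0(e^u\,\cdot\,,e^u\,\cdot\,)$ is a Hermite-Einstein metric on $F_b$ with respect to $\omega_\tau$. It is convenient to treat $\tau$ as an unknown.

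\begin{lemma}\label{le:ift}
For small $b\in V\oplus U$ the equation $\Phi=0$ has a unique small solution $(\tau(b),u(b))$. It is smooth in $b$ and equivariant under the compact torus $T_c\subset T$. After a linear change of the coordinates $\tau$ we have
\[
 u(b)=O(|b|^2),\qquad\tau(b)=(\|\alpha\|^2,\|\beta\|^2)+O(|b|^3).
\]
\end{lemma}

\begin{proof}
We take $u$ in a H\"older space $C^{k+2,\theta}$. Then $\Phi$ is a smooth map to the space $\fd_0\oplus\fd^\perp$ with the $C^{k,\theta}$ norm, and it vanishes at the origin. Its derivative there in $u$ is a non-zero multiple of the Laplacian, hence an isomorphism onto $\fd^\perp$.

The $\fd_0$-component of $\Phi(0,\tau,0)$ corresponds, under a fixed linear isomorphism, to the pair of degrees of $A$ and $B$ with respect to $\omega_\tau$. The Jacobian of this pair at $\tau=0$ is $n-1$ times the Gram matrix of $c_1(A),c_1(B)$ for the form $\int_X x\wedge x'\wedge\omega_0^{n-2}$. By Proposition~\ref{pr:X}(d) these classes are primitive and independent. So the matrix is negative definite, by the Hodge-Riemann relations.

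The derivative of $\Phi$ in $(\tau,u)$ is thus triangular and invertible. The implicit function theorem gives the solution. Uniqueness gives the equivariance, and by elliptic regularity $u$ is smooth jointly in $b$ and the point of $X$.

Write $\nabla(b,u)=\nabla_0+a-a^*$ with a $(0,1)$-form $a$. Then
\begin{equation}\label{eq:curv}
 \Theta=\Theta_0+\nabla_0(a-a^*)+(a-a^*)\wedge(a-a^*).
\end{equation}
Since $\alpha$ and $\beta$ are harmonic, the K\"ahler identities show that the derivative of $\Phi$ in $b$ vanishes at the origin. Hence $\tau$ and $u$ are $O(|b|^2)$, and $a=\alpha+\beta+O(|b|^2)$.

Now we project the equation $\Phi=0$ to $\fd_0$. The first term of \eqref{eq:curv}, together with $\lambda(\tau)$, contributes an invertible linear function of $\tau$, up to $O(|\tau|^2)$. The second term contributes nothing, by Stokes' theorem. The third contributes a non-zero constant multiple of
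\[
 \mathrm{diag}\big(\|\beta\|^2,\ \|\alpha\|^2-\|\beta\|^2,\ -\|\alpha\|^2\big),
\]
up to $O(|b|^3)$. This proves the expansion of $\tau$.
\end{proof}

The number $\kappa_1$ is part of the projective model. We fix a second number $\kappa_2>0$. For $\hat\alpha\in V$ and $\hat\beta\in U$ of $L_2$ norm one, the function
\[
 \sigma^{-2}\,\tau(\sigma r_1\hat\alpha,\sigma r_2\hat\beta)
\]
extends smoothly to $\sigma=0$, with value $(r_1^2,r_2^2)$. For small $|\sigma|$ it therefore takes the value $(\kappa_1,\kappa_2)$ at a unique point $(r_1,r_2)$ near $(\sqrt{\kappa_1},\sqrt{\kappa_2})$. The $r_i$ are smooth $T_c$-invariant functions of $(\hat\alpha,\hat\beta,\sigma)$. The bound on $\sigma$ is uniform, because the unit spheres are compact.

For small $\sigma>0$, those points $b=\sigma(r_1\hat\alpha,r_2\hat\beta)$ which lie in $\widehat Y$ form a reduction of $\widehat Y\to Y$ to $T_c$. On it the metrics $h_0(e^{u(b)}\,\cdot\,,e^{u(b)}\,\cdot\,)$ are equivariant. They descend to a smooth metric $h^\sigma$ on $F'$, which is Hermite-Einstein on every fiber with respect to one and the same K\"ahler form
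\[
 \omega^\sigma:=\omega_{\sigma^2(\kappa_1,\kappa_2)} .
\]

\begin{corollary}\label{co:component}
For small $\sigma>0$, the quadruple $(X,\omega^\sigma,F',h^\sigma)$ is a moduli family over $Y$.
\end{corollary}

\begin{proof}
A simple Hermite-Einstein bundle is stable. The moduli space of stable bundles is a Hausdorff complex space with Zariski tangent spaces $H^1(\End F'_y)$; see \cite{Ko87,LT95}. By Lemma~\ref{le:ks} the classifying map is injective, and it is bijective on tangent spaces. Since $Y$ is smooth, it is an open embedding. Since $Y$ is compact, its image is closed.
\end{proof}

\section{Computation of the metrics}\label{sec:computation}

The following computations are local on $Y$. We choose smooth unit vectors $\hat\alpha(y)$ and $\hat\beta(y)$ over $y$ and $\nu(y)$, and let $b(y,\sigma)$ be the point constructed above. The map $e^u$ identifies $(F'_y,h^\sigma)$ with the fixed hermitian bundle $(F_0,h_0)$, equipped with the operator
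\begin{equation}\label{eq:D}
 D=e^{u(b)}D_be^{-u(b)}=\db+\sigma\,a(y,\sigma).
\end{equation}
By Lemma~\ref{le:ift} the form $a(y,\sigma)$ is smooth in $(y,\sigma)$, also at $\sigma=0$, and
\[
 a(y,0)=\sqrt{\kappa_1}\,\hat\alpha(y)+\sqrt{\kappa_2}\,\hat\beta(y).
\]
Let $\omega'_{\FS}$ be the Fubini-Study form of the $L_2$ product on $U$.

\begin{proposition}\label{pr:wp}
The Weil-Petersson forms $\omega^\sigma_{\WP}$ of these families satisfy
\[
 \lim_{\sigma\to0}\sigma^{-2}\omega^\sigma_{\WP}=\kappa_1\,\omega_{\FS}|_Y+\kappa_2\,\nu^*\omega'_{\FS}
\]
in the $C^\infty$ topology.
\end{proposition}

\begin{proof}
The family \eqref{eq:D} arises from a holomorphic family of operators by complex gauge transformations that are smooth in $y$. These change the derivative in a direction $v$ of type $(1,0)$ only by a $D$-exact form. So the Kodaira-Spencer class of $v$ is represented by $\sigma\partial_va$, and
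\[
 \sigma^{-1}\|v\|_{\WP}=\mathrm{dist}_{L_2}\big(\partial_va,\ \mathrm{im}\,D\big),
\]
where $D$ acts on sections of $\End F_0$ of Sobolev class $W^{1,2}$.

The kernel of $D$ jumps at $\sigma=0$, so we parameterize its image differently. For $\phi_0\in\fd_0\otimes\C$, and for $\phi_1\in W^{1,2}$ orthogonal to $\fd\otimes\C$, put
\[
 Q(\phi_0,\phi_1)=[a,\phi_0]+D\phi_1 .
\]
As $D\phi_0=\sigma[a,\phi_0]$, the operators $Q$ and $D$ have the same image when $\sigma\neq0$. At $\sigma=0$ the first summand is harmonic, and it vanishes only for $\phi_0=0$. The second summand is $\db\phi_1$, which is orthogonal to the first and controls the norm of $\phi_1$. Hence $Q$ is bounded below at $\sigma=0$, and so for all small $\sigma$.

The projection $Q(Q^*Q)^{-1}Q^*$ onto the image, taken for the $L_2$ product of $\omega^\sigma$, is therefore smooth in $(y,\sigma)$. Thus $\sigma^{-2}\omega^\sigma_{\WP}$ extends smoothly to $\sigma=0$. There $\partial_va$ is harmonic, and the harmonic forms in the image of $Q$ are $\C\hat\alpha\oplus\C\hat\beta$. The squared distance equals
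\[
 \kappa_1\|(\partial_v\hat\alpha)^\perp\|^2+\kappa_2\|(\partial_v\hat\beta)^\perp\|^2,
\]
where $\perp$ denotes the components orthogonal to $\hat\alpha$ and $\hat\beta$ respectively. These are the Fubini-Study metrics of the $L_2$ products on $V$ and $U$. By Lemma~\ref{le:schur} the first one is $\omega_{\FS}$.
\end{proof}

\begin{proposition}\label{pr:direct}
There is an isomorphism $R^qp_*F'\simeq E_0$, independent of $\sigma$. As $\sigma\to0$, the $L_2$ metrics converge in the $C^\infty$ topology to a constant multiple of the metric induced by $W_0$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{pr:X}(c) to the filtration of $F_b$. With Lemma~\ref{le:bilinear}(b) we find
\[
 H^q(X,F_b)=\ker\big(\beta\,\cup:\ W\to H^{q+1}(X,BC)\big)=E_{0,y}.
\]
The dimension is constant. By Grauert's theorem $R^qp_*F'$ is locally free and commutes with base change. The class that belongs to a harmonic form $w\in E_{0,y}$ is represented by
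\[
 \xi(b,w)=\big(-\db^*G(\beta\wedge w),\ w,\ 0\big).
\]
This form is holomorphic in $(b,w)$ and $T$-equivariant, so it defines the required isomorphism.

Under the identification \eqref{eq:D}, the harmonic representative is
\[
 e^u\xi-D\,\Box^{-1}D^*(e^u\xi).
\]
Here $\Box$ is the Laplacian of $D$ on $(0,q-1)$-forms for $\omega^\sigma$ and $h_0$, and the second term is absent if $q=0$. Since $H^{q-1}(X,F_0)=0$, the operator $\Box$ is invertible also at $\sigma=0$. The representative is therefore smooth in $(y,\sigma)$, and at $\sigma=0$ it equals $w$. The claim follows from Lemma~\ref{le:schur}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q<n$. By Lemma~\ref{le:bergman} it is enough to approximate the data of a projective model. We take $F=F'\otimes\cO_Y(1)$, with the product of $h^\sigma$ and the Fubini-Study metric. This twist does not affect $\omega_{\WP}$, and $R^qp_*F\simeq E_0(1)$.

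If the K\"ahler form on $X$ is multiplied by a constant $c>0$, we still have a moduli family, and $\omega_{\WP}$ is multiplied by $c^{n-1}$. We choose $c^{n-1}=\sigma^{-2}$. The $L_2$ metric on the direct image changes by a constant factor. We remove this factor and the constant of Proposition~\ref{pr:direct} by scaling $h$. The form $\omega'_{\FS}$ does not depend on $\kappa_2$. So Propositions~\ref{pr:wp} and \ref{pr:direct} give any desired accuracy in any $C^\ell$ norm, if we choose first $\kappa_2$ and then $\sigma$ small.

For $q=n$ we apply the case $q=0$ to the dual of $(E,h_E)$, and replace $F$ by $F^*\otimes K_X$. As $\omega$ has constant scalar curvature, it induces a Hermite-Einstein metric on $K_X$. We obtain a moduli family with the same Weil-Petersson metric. Serre duality gives $R^np_*(F^*\otimes K_X)\simeq(p_*F)^*$. On harmonic forms it is realized by the Hodge star operator, so it is an isometry up to a constant factor.
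\end{proof}

In order to prescribe jets exactly, we let the projective model vary. Let $Y=\PP^m$ be embedded by the Veronese map $z\mapsto(z^I)_{|I|\leq k}\in V_0$, and put
\[
 W_0=V_0\otimes\C^r,\qquad E_0=\cO_{\PP(V_0)}(-1)|_Y\otimes\C^r,\qquad\kappa_1=1/k .
\]
Then $E_0(1)$ is trivial. Hermitian products $P$ on $V_0$ and $P'$ on $W_0$ define a function and a matrix valued function
\[
 f=\sum P_{I\overline J}\,z^I\overline z^J,\qquad f'=\sum P'_{I\overline J}\,z^I\overline z^J .
\]
The data of the model are $k^{-1}\sqrt{-1}\partial\db\log f$ and $f'/f$. Let $\Psi(P,P')$ be their $\ell$-jet at $0$. It lies in the real vector space $\mathcal J$ of pairs, consisting of the $\ell$-jet of a closed real $(1,1)$-form and the $\ell$-jet of a hermitian matrix function.

\begin{lemma}\label{le:jets}
For large $k$, the map $\Psi$ is a submersion whose image contains the $\ell$-jet of $(\eta,h_E)$.
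\end{lemma}

\begin{proof}
If $k\geq\ell+2$, the $(\ell+2)$-jets of $f$ and $f'$ are surjective linear functions of $(P,P')$. So $\Psi$ is a submersion.

Let $\varphi$ be a real polynomial without pluriharmonic terms such that $\sqrt{-1}\partial\db\varphi$ has the same $\ell$-jet as $\eta$. Its quadratic part $\varphi_2$ is a positive definite hermitian form. Consider the hermitian matrices formed by the Taylor coefficients of $z^I\overline z^J$, for $|I|,|J|\leq\ell+2$, in $e^{k\varphi}$ and in $e^{k\varphi}h_E$. After the substitution $z\mapsto z/\sqrt k$ they converge, as $k\to\infty$, to the corresponding matrices of $e^{\varphi_2}$ and $e^{\varphi_2}h_E(0)$. These are positive definite, hence so are the original matrices for large $k$. We extend them by identity blocks to products $P$ and $P'$. Then $f$ and $f'$ have the same $(\ell+2)$-jets as $e^{k\varphi}$ and $e^{k\varphi}h_E$.
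\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
By duality we may again assume $q<n$. Take $(P,P')$ as in Lemma~\ref{le:jets}, and carry out the constructions of Sections~\ref{sec:models} and \ref{sec:manifold} for this model. A nearby model is obtained by keeping the inner products and moving $Y$ and $E_0$ by an element $g\in GL(V_0)\times GL(W_0)$ near the identity.

We check that the construction depends smoothly on $g$. The subspace $V_0\subset V$ is fixed, so the translates of $Y$ remain disjoint. One value of $d$ serves in Lemma~\ref{le:bilinear} for all $g$ near the identity. The spaces $U$, $K$ and $K'$ have constant dimensions, since $Z$, $\cO_Z(1)$ and $\cE^\perp$ do not change up to isomorphism. So the manifolds $M$ form a smooth projective family with an action of $\Gamma$. We take the powers of $H$ so large that the invariant equations of $S$ and of the branch divisor extend to nearby $g$. Ampleness, smoothness and the vanishing conditions are open. Hence we get a holomorphic family $(X_g,A_g,B_g,C_g)$, all of whose members satisfy Proposition~\ref{pr:X}.

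The metrics $\omega_\tau$ and $h_0$ can be chosen to depend smoothly on $g$, by the implicit function theorem. The harmonic spaces $V$, $U$ and $W$ have constant dimension, so they vary smoothly as well \cite{KS60}. The operator $\db^*G=G\db^*$ was applied only in situations where the Green operator on the right is the inverse of the Laplacian, because $H^1(AB)=H^q(BC)=0$. So it is also smooth in $g$. Consequently Lemma~\ref{le:ift} and Propositions~\ref{pr:wp} and \ref{pr:direct} hold with $g$ as an additional parameter, locally uniformly in $g$.

Now choose a small closed ball $\Delta$ of real dimension $\dim\mathcal J$ in the space of parameters, centered at the identity, which $\Psi$ maps diffeomorphically onto a neighborhood of the prescribed jet. For $g\in\Delta$ let $\Psi_{\kappa_2,\sigma}(g)\in\mathcal J$ be the jet of $(\omega_{\WP},h_{L_2})$, normalized as in the proof of Theorem~\ref{thm:main}. This map is continuous. It is uniformly close to $\Psi$ if first $\kappa_2$ and then $\sigma$ is chosen small. By homotopy invariance of the Brouwer degree, its image contains the prescribed jet.
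\end{proof}

\end{document}
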